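\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{quest}{Question}
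\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[On quotients of normal homogeneous spaces]{On the homogeneity of quotients of normal homogeneous Riemannian and Finsler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the problem posed by Wolf's Homogeneity Conjecture for all compact simply connected normal homogeneous spaces $G/H$, Riemannian or Finsler, with no restriction on the compact group $G$. We describe all isometries of constant displacement, and we decide which finite groups of them have a homogeneous quotient. There are exactly two obstructions. One is a hyperplane reflection in an orthogonal factor of $G$, and the other comes from the pair $G_2\subset Spin(7)$. It follows that the conjecture is true in this class for every group of odd order. The second obstruction yields counterexamples in which every cyclic subgroup has a homogeneous quotient.

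\vspace{2mm}\noindent 2020 Mathematics Subject Classification: 53C30, 53C60, 22E46.

\vspace{2mm}\noindent Key words and phrases: Clifford translations, Homogeneity Conjecture, geodesic orbit spaces, normal homogeneous spaces, factorizations of Lie algebras.
\end{abstract}

\maketitle

\section{Introduction, notation and useful facts}

Throughout, $M$ is a compact simply connected manifold with a smooth, strongly convex, possibly non-reversible Finsler metric $F$. For the Riemannian case one may take all norms below to be Euclidean. We write $d$ for the distance, $F^*$ for the dual metric, and $I(M)$ for the isometry group, which is a compact Lie group \cite{DH}.

\begin{definition}
An isometry $\gamma$ of $M$ is a \emph{Clifford translation} if its displacement $d(x,\gamma x)$ does not depend on $x\in M$.
\end{definition}

Let $G\subset I(M)$ be a closed connected transitive subgroup with Lie algebra $\fg$. An element $X\in\fg$ defines a Killing field $X^*$. The momentum map $\mu:T^*M\to\fg^*$ is given by $\mu(p)(X)=p(X^*)$.

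\begin{definition}\label{normal}
The metric $F$ is \emph{$G$-normal} if $F^*=N\circ\mu$ for a $G$-invariant, positively homogeneous norm $N$ on $\fg^*$ such that $N^2$ is strictly convex and of class $C^1$. The space $(M,F)$ is \emph{normal homogeneous} if $F$ is $G$-normal for some $G$.
\end{definition}

Euclidean norms $N$ give the normal homogeneous Riemannian spaces of M.~Berger \cite{Ber}. Minkowski norms give the normal homogeneous Finsler spaces of M.~Xu and S.~Deng \cite{XD17}. All these spaces are \emph{geodesic orbit spaces} \cite{KV}: their geodesics are orbits of one-parameter groups of isometries.

The following criterion is classical, and its proof applies to Finsler metrics without change.

\begin{lemma}[\cite{W62,W23}]\label{wolf}
Let $\Gamma\subset I(M)$ be a finite group acting freely. The quotient $\Gamma\backslash M$ is homogeneous if and only if the centralizer of $\Gamma$ in $I(M)$ is transitive on $M$. In this case $\Gamma$ consists of Clifford translations.
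\end{lemma}

The \emph{Homogeneity Conjecture} of J.A.~Wolf is the converse statement: the quotient of a simply connected homogeneous space by a discrete group of Clifford translations is homogeneous. Wolf proved it for Riemannian symmetric spaces \cite{W62}. H.~Freudenthal \cite{Fr} and V.~Ozols \cite{Oz} found shorter proofs of parts of this result, and S.~Deng and Wolf extended it to Finsler symmetric spaces \cite{DW}. The infinitesimal problem, on Killing fields of constant length, was solved by M.~Xu and Wolf for normal homogeneous spaces of simple groups \cite{XW}. The survey \cite{W23} lists geodesic orbit spaces and Finsler spaces among the open cases.

The conjecture is now known to be false in general. Xu and Deng \cite{XD25} constructed a cyclic counterexample of odd order for a left-invariant metric on $Sp(2)$. Recently Z.~Yan and H.~Zhang \cite{YZ} found counterexamples on oriented real flag manifolds with normal Riemannian metrics. It remains to understand exactly when the conjecture holds, and we do this for the whole class of Definition~\ref{normal}.

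Our method has a parallel in the study of geodesic orbit spaces by Yu.G.~Nikonorov \cite{Nik}. In Section~5 of that paper the geodesic orbit condition is split along eigenspaces. The resulting equations can be solved only by elements of the isotropy algebra that fix a tangent vector, and this forces representations with large principal isotropy algebras. Here we deal with a single isometry instead of Killing fields. A Clifford translation differs from the motion along a geodesic by an isometry $h$ that fixes a tangent vector. At a point in general position we split $\fg$ along the eigenspaces of $h$. The constraints so obtained leave only polar representations whose principal isotropy algebra contains every $h$-fixed element of the isotropy algebra.

Here is the plan. In Section~2 we show by averaging that $G$ can be chosen normal in $I(M)$. Section~3 contains the general position argument. In Section~4 we prove Theorem~\ref{main1}, which describes all Clifford translations by algebraic conditions not involving $N$. Section~5 passes from single isometries to groups. In Section~6 we prove Theorem~\ref{main2}, a necessary and sufficient condition for the homogeneity of $\Gamma\backslash M$. We deduce the conjecture for groups of odd order (Corollary~\ref{odd}) and give a counterexample that no cyclic subgroup detects (Example~\ref{spin7}). The Conclusion contains two open questions.

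We denote by $\fh_x\subset\fg$ the isotropy algebra at $x$. The symbols $\fa^\gamma$ and $\fa^\Gamma$ denote fixed subspaces. For a unit vector $e$ of a Euclidean space, $\rho_e$ is the reflection in the hyperplane $e^\perp$.

\section{On the choice of the transitive group}

\begin{definition}
A $G$-normal presentation $(G,N)$ of $F$ is \emph{admissible} if

1) $G$ is normal in $I(M)$ and $N$ is $I(M)$-invariant;

2) $\fh_x$ has a non-zero projection to every simple ideal of $\fg$.
\end{definition}

\begin{prop}\label{admissible}
Every normal homogeneous space has an admissible presentation.
\end{prop}

\begin{proof}
Choose a presentation $(G,N)$ with $\dim G$ maximal. The conjugates of $G$ in $I(M)$ generate a closed connected normal subgroup $G_1$, whose Lie algebra $\fg_1$ is spanned by the conjugates of $\fg$. For $\zeta\in\fg_1^*$ put
$$
N_1(\zeta)^2=\int_{I(M)}N\bigl((a\zeta)|_{\fg}\bigr)^2\,da,
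$$
where $da$ is the Haar probability measure. This function is invariant, homogeneous and of class $C^1$. It is strictly convex, because for $\zeta\ne\zeta'$ the restrictions of $a\zeta$ and $a\zeta'$ to $\fg$ differ for an open set of elements $a$. If $\zeta$ is the $G_1$-momentum of a covector $p$, then the integrand is $F^*(ap)^2=F^*(p)^2$. Hence $F$ is $G_1$-normal. By maximality $G_1=G$, and replacing $N$ by $N_1$ gives 1).

Suppose that $\fh_x$ projects trivially to a simple ideal $\fk$. Then $M=K\times M'$, where $K$ is the simply connected group of $\fk$. Write $\mu=(\zeta_L,\zeta')$ accordingly, so that $\zeta_L$ is the momentum of left translations of $K$. Right translations of $K$ preserve $\mu$, so they are isometries. Their momentum $\zeta_R$ is conjugate to $-\zeta_L$ under $K$. The function $\frac12N(\zeta_L,\zeta')^2+\frac12N(-\zeta_R,\zeta')^2$ therefore makes $F$ normal for a larger group. This contradiction proves 2).
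\end{proof}

\begin{remark}\label{OR}
If $M$ is Riemannian, irreducible and not symmetric, then the group of any presentation with Euclidean $N$ is admissible. Indeed, it is the transvection group of the canonical connection. This connection is unique by a theorem of C.~Olmos and S.~Reggiani \cite[Theorem~2.1]{OR}, so it is preserved by $I(M)$. Condition 2) follows from irreducibility.
\end{remark}

\emph{From now on the presentation is admissible.} We fix an $I(M)$-invariant inner product $\langle\cdot,\cdot\rangle$ on the Lie algebra of $I(M)$ and use it to identify $\fg^*$ with $\fg$. Let $\|\cdot\|$ be the norm dual to $N$. The gradient $\Lambda$ of $N^2/2$ is an $I(M)$-equivariant bijection of $\fg$, and
\begin{equation}\label{legendre}
X=\Lambda\xi\quad\Longleftrightarrow\quad\langle\xi,X\rangle=N(\xi)^2=\|X\|^2 .
\end{equation}
In particular, $\xi$ and $\Lambda\xi$ have the same stabilizer in $I(M)$.

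\begin{lemma}\label{geod}
{\rm 1)} The geodesic with initial covector $p\in T_x^*M$ is $\exp(tX)x$, where $X=\Lambda\mu(p)$, and its speed is $\|X\|$.

{\rm 2)} For all $X\in\fg$ and $y\in M$ we have $F(X^*(y))\le\|X\|$. Equality implies $\Lambda^{-1}X\perp\fh_y$.
\end{lemma}

\begin{proof}
By the chain rule, the Hamiltonian field of $\frac12(N\circ\mu)^2$ at $p$ is the cotangent lift of $\Lambda\mu(p)$. Since $\mu$ is a first integral, this proves 1). The inequality in 2) follows from $p(X^*)=\langle\mu(p),X\rangle\le F^*(p)\|X\|$. In the case of equality, let $p\in T_y^*M$ be the Legendre transform of $X^*(y)$. Then \eqref{legendre} gives $\Lambda^{-1}X=\mu(p)$, and $\mu(p)\perp\fh_y$.
\end{proof}

As in \cite[Section~4]{Nik}, the normalizer $\fn_x$ of $\fh_x$ in $\fg$ accounts for the additional symmetries.

\begin{lemma}\label{normalizer}
If $\Gamma\backslash M$ is homogeneous, then $\fg=\fg^\Gamma+\fn_x$.
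\end{lemma}

\begin{proof}
The Lie algebra of $I(M)$ is the sum of the $\Gamma$-invariant ideals $\fg$ and $\fg^\perp$. The value at $x$ of an element of $\fg^\perp$ is fixed by $\fh_x$, so it is also the value of an element of $\fn_x$. Now apply Lemma~\ref{wolf}.
\end{proof}

\section{On the points of minimal displacement}

Let $\gamma$ be an isometry and $c=\min_x d(x,\gamma x)$. Let $Z$ be the identity component of the centralizer of $\gamma$ in $G$. Its Lie algebra is $\fg^\gamma$. The first part of the next lemma rests on the well-known fact that $\gamma$ translates its shortest displacement geodesics, see \cite{Oz}.

\begin{lemma}\label{mindisp}
{\rm 1)} If $d(x,\gamma x)=c$, then there is $X\in\fg^\gamma$ such that $\|X\|=c$ and $\exp(-X)\gamma$ fixes $x$.

{\rm 2)} Let $X\in\fg^\gamma$, $\|X\|=c$, and let $y$ be a fixed point of $h=\exp(-X)\gamma$. Then $d(y,\gamma y)=c$. Moreover, every simple ideal of $\fg^h$ on which $\gamma$ acts non-trivially is orthogonal to $\fh_y$.
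\end{lemma}

\begin{proof}
1) For $c=0$ take $X=0$. Otherwise let $\sigma:[0,1]\to M$ be a shortest geodesic from $x$ to $\gamma x$, with initial covector $p$. The path from $\sigma(1/2)$ to $\gamma\sigma(1/2)$ along $\sigma$ and $\gamma\sigma$ has length $c$. It is therefore a shortest path and has no corner. Thus $\gamma p$ is the covector of $\sigma$ at time $1$. Since $\mu$ is a first integral, $\gamma$ fixes $\mu(p)$. Take $X=\Lambda\mu(p)$.

2) We have $\gamma y=\exp(X)y$, so
$$
c\le d(y,\gamma y)\le F(X^*(y))\le\|X\|=c .
$$
By Lemma~\ref{geod}, the vector $\xi=\Lambda^{-1}X$ is orthogonal to $\fh_y$. Both $X$ and $\xi$ lie in $\fg^h$. Let $L\subset G$ be the connected subgroup with Lie algebra $\fg^h$. The same argument applies to all points of the orbit $Ly$. Hence the span of $\Ad(L)\xi$, which is an ideal of $\fg^h$, is orthogonal to $\fh_y$.

On $\fg^h$ the isometry $\gamma$ acts as $\Ad(\exp X)$. If it is non-trivial on a simple ideal $\fk$, then $[\fk,X]\ne0$, hence $[\fk,\xi]\ne0$. So the span of $\Ad(L)\xi$ contains $\fk$.
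\end{proof}

\begin{prop}\label{general}
If $\gamma$ is a Clifford translation, then there are $x\in M$ and $X\in\fg^\gamma$ with $\|X\|=c$ such that $h=\exp(-X)\gamma$ fixes $x$ and
\begin{equation}\label{triple}
\fg=\fg^\gamma+\fg^h+\fh_x .
\end{equation}
\end{prop}

\begin{proof}
Let $T$ be a maximal torus of $Z$. By Lemma~\ref{mindisp}, the manifold $M$ is the union of the sets $Z\cdot\Fix(h)$, where $h=\exp(-X)\gamma$, $X\in\operatorname{Lie}(T)$ and $\|X\|=c$. All these elements $h$ lie in the compact abelian group generated topologically by $T$ and $\gamma$. This group has only finitely many isotropy subgroups on $M$. Hence there are only finitely many different sets $\Fix(h)$.

By Sard's theorem, one of the maps $Z\times\Fix(h)\to M$ is a submersion at some point. By equivariance we may take this point to be $(1,x)$. The tangent space to $\Fix(h)$ at $x$ is $(\fg/\fh_x)^h$, which is the image of $\fg^h$. This gives \eqref{triple}.
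\end{proof}

\section{On the structure of Clifford translations}

We begin with a dimension estimate. On a unitary $\su(2)$-module let $P$, $Q=P^*$ and $J=[P,Q]$ be the raising operator, the lowering operator and the coroot.

\begin{lemma}\label{isotropic}
Let $W$ be a sum of irreducible unitary $\su(2)$-modules of dimensions $\ell_i\ge2$. If a subspace $E\subset W$ is orthogonal to $PE$ and to $JE$, then $2\dim E\le\sum_i(\ell_i-1)$.
\end{lemma}

\begin{proof}
The operator $J$ is positive definite on $\ker P$ and negative definite on $\ker Q$. So $E$ meets both kernels trivially. Therefore $\dim PE=\dim E$, and $E^\perp+PW=(E\cap\ker Q)^\perp=W$. Since $PE\subset E^\perp\cap PW$, we obtain
$$
\dim E\le\dim E^\perp+\dim PW-\dim W=\sum_i(\ell_i-1)-\dim E .\qedhere
$$
\end{proof}

\begin{prop}\label{ideal}
In the situation of Proposition~\ref{general}, let $\fk$ be a simple ideal of $\fg^h$ on which $\gamma$ acts non-trivially. Then $\fk=\so(V)$ with $\dim V\ge3$ odd, and $\fk$ lies in an ideal $\so(V\oplus U)$ of $\fg$ with $U\ne0$. On this ideal, $\gamma$ acts as conjugation by $\rho_e$ for some $e\in V$, and $h$ acts as conjugation by an orthogonal map whose fixed space is $V$. The action of $\fh_x$ through this ideal satisfies $\fh_xV\subset U$.
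\end{prop}

\begin{proof}
Put $\fl=\fg^h$, $\fp=\fl^\perp\subset\fg$ and $E=\fh_x\cap\fp$. The algebras $\fh_x$ and $\fg^\gamma$ are $h$-invariant, so \eqref{triple} gives $\fp=\fp^\gamma+E$. By Lemma~\ref{mindisp} we have $\fk\perp\fh_x$, and hence $\langle[\fk,E],E\rangle=\langle\fk,[E,E]\rangle=0$. Also $[\fk,\fp]\ne0$, since otherwise $\fk$ would be a simple ideal of $\fg$ orthogonal to $\fh_x$. Thus $\fk$ acts faithfully on $\fp$.

Choose a Cartan subalgebra $\ft\ni X$ of $\fl$. The isometry $\gamma=\exp(X)h$ multiplies the root vector of a root $\alpha$ of $\fk$ by a number $\zeta_\alpha$.

\emph{Step 1. If $\zeta_\alpha\ne1$, then $\zeta_\alpha=-1$, the coroot $\alpha^\vee$ has only the eigenvalues $0,\pm2$ on $\fp_\C$, and $\gamma$ is the identity on the eigenspaces with eigenvalues $\pm2$.}

Let $W\ne0$ be the sum of the non-trivial irreducible submodules of $\fp_\C$ for the algebra $\su(2)$ of $\alpha$. The orthogonal projection $E'$ of $E_\C$ to $W$ satisfies the hypothesis of Lemma~\ref{isotropic}, and $W=W^\gamma+E'$.

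Choose a basis of $W$ made of $\alpha$-strings of common eigenvectors of $\ft$ and $h$, and let $\ell_i$ be their lengths. These vectors are eigenvectors of $\gamma$, and consecutive eigenvalues in a string differ by the factor $\zeta_\alpha$. So no two consecutive vectors are fixed by $\gamma$. Therefore
$$
\sum_i\lfloor\ell_i/2\rfloor\le\dim W/W^\gamma\le\dim E'\le\sum_i(\ell_i-1)/2 .
$$
It follows that all $\ell_i$ are odd, and that the fixed vectors of each string are exactly the first, the third, and so on. In particular $\zeta_\alpha=-1$.

Suppose that a string has length $\ell\ge5$. Let $w$ be its top vector and $\lambda$ the $\ft$-weight of $w$. The bracket $[w,\bar w]$ is fixed by $h$ and has weight zero, so it lies in $\ft_\C$. By invariance of the inner product it is a non-zero multiple of $\lambda$. Thus $w$ and $\bar w$ generate a copy of $\mathfrak{sl}(2,\C)$, and $2\langle\alpha,\lambda\rangle/|\lambda|^2$ is a positive integer. Its product with $2\langle\lambda,\alpha\rangle/|\alpha|^2=\ell-1$ is at most $4$. Hence $\ell=5$ and $\lambda=2\alpha$. The third vector of the string then has weight zero and is fixed by $\gamma$, so it is fixed by $h$. This is impossible in $\fp_\C$, and Step~1 follows.

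\emph{Step 2. The module $[\fk,\fp]$.}

Every root $\beta$ of $\fk$ is a difference of two weights of $\fp_\C$. So if $\zeta_\alpha\neq1$, then $\beta(\alpha^\vee)$ is even for all roots $\beta$. Including $\alpha$ in a system of simple roots, we see that $\fk$ has type $B_r$ with $r\ge1$, and that $\alpha$ is a short root. Write $\fk=\so(V)$, $\dim V=2r+1$, with short roots $\pm\varepsilon_i$. Then $\zeta_\beta=1$ for all long roots $\beta$, and consequently $\zeta_{\varepsilon_i}=-1$ for all $i$.

By Step~1, a weight $\sum\lambda_i\varepsilon_i$ of $\fk$ in $\fp_\C$ has all $\lambda_i\in\{0,\pm1\}$, and $\gamma$ is the identity on every non-zero weight space. If $\lambda_i\ne0$ and $\lambda_j\ne0$ with $i\ne j$, then the root vector of $-\lambda_j\varepsilon_j$ would produce a vector of non-zero weight on which $\gamma=-1$. Hence the only non-zero weights are $\pm\varepsilon_i$. So $[\fk,\fp]=V\otimes U$ for a Euclidean space $U\ne0$. On this space $\gamma$ acts as $\rho_e\otimes1$, where $e$ spans the zero weight space of $V$.

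\emph{Step 3. The ideal generated by $\fk$.}

We have an orthogonal decomposition $\fg=\fk\oplus(V\otimes U)\oplus\fc$, where $\fc$ is the centralizer of $\fk$. The algebra $\fc$ acts on $V\otimes U$ through $\so(U)$. The composition of $\gamma$ with the inner automorphism defined by $-\rho_e\in SO(V)$ equals $-1$ on $V\otimes U$. Therefore $[V\otimes U,V\otimes U]$ is orthogonal to $V\otimes U$.

Put $(v\wedge v')w=\langle v,w\rangle v'-\langle v',w\rangle v$. After rescaling the inner product of $U$, invariance of $\langle\cdot,\cdot\rangle$ gives
$$
[v\otimes u,v'\otimes u']=\langle u,u'\rangle\,v\wedge v'+\langle v,v'\rangle D(u,u'),\qquad D(u,u')\in\fc .
$$
Here $D(u,u')$ is orthogonal to the kernel of $\fc\to\so(U)$. Apply the Jacobi identity to $v\otimes u$, $v\otimes u'$ and $v'\otimes u''$ with $v,v'$ orthonormal. It shows that $D(u,u')$ acts on $U$ as $u\wedge u'$. Hence $V\otimes U$ generates an ideal of $\fg$ isomorphic to $\so(V\oplus U)$.

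The element $h$ centralizes $\fk$, so it acts on $V\otimes U\subset\fp$ as $1\otimes\eta'$, where $\eta'\in O(U)$ has no non-zero fixed vector. Since $V\otimes U$ generates the ideal, $\gamma$ and $h$ act on it as conjugation by $\rho_e$ and by $1\oplus\eta'$. Finally, $\fh_x\perp\so(V)$ means that $\fh_xV\subset U$.
\end{proof}

The representations that have appeared are polar in the sense of J.~Dadok \cite{Da}. To study them we use the following theorem of J.~de Siebenthal \cite{dS}. Let an orthogonal map $\eta$ normalize a compact connected group $A$ of orthogonal maps, and let $\fs$ be a Cartan subalgebra of $\fa^\eta$. Then every element of $A\eta$ is $A$-conjugate to an element of $\exp(\fs)\eta$, and the centralizer of $\fs$ in $\fa$ is abelian.

\begin{lemma}\label{polar}
Let $A\subset SO(V\oplus U)$ be compact and connected. Suppose that $\fa V\subset U$ and that $\fa e=U$ for some $e\in V$.

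{\rm 1)} The space $V$ meets every $A$-orbit, and the stabilizer $\fa_e$ annihilates $V$.

{\rm 2)} If $\dim V\ge2$ and $U\ne0$, then some non-zero vector has an orbit of dimension less than $\dim U$.

{\rm 3)} Let $\eta$ be an orthogonal map with fixed space $V$ that normalizes $A$. Then every element of $A\eta$ fixes $aV$ pointwise for some $a\in A$. For every odd $q$ there is $Y\in\fa^\eta$ such that the fixed space of $\exp(Y)\eta^q$ is $V$.
\end{lemma}

\begin{proof}
A point of an orbit that is nearest to $e$ is orthogonal to $\fa e=U$, so it lies in $V$. For $Y,Y'\in\fa$ and $v\in V$ we have
$$
\langle Yv,Y'e\rangle-\langle Y'v,Ye\rangle=\langle[Y,Y']v,e\rangle=0 .
$$
Hence $Ye=0$ implies $Yv=0$, which proves 1). The same identity shows that $Yv=B(Ye)$ for a symmetric operator $B$ on $U$. Take $v\notin\R e$ and an eigenvalue $t$ of $B$. Then $\fa(v-te)\ne U$, which proves 2).

3) The algebra $\fa^\eta$ preserves $V$ and maps it into $U$, so it annihilates $V$. The first assertion now follows from de Siebenthal's theorem.

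Let $\fb$ be the centralizer of $\fs$ in $\fa$. The map $Y\mapsto Ye$ from $\fa$ onto $U$ is $\fs$-equivariant, so the $\fs$-fixed part of $U$ is $\fb e$. A product of three commuting skew-symmetric operators is skew-symmetric. Thus for $Y,Y'\in\fb$ the $\fs$-fixed vector $YY'e$ is orthogonal to $\fb e$, and hence lies in $V$.

Let $Y\in\fb_\C$ satisfy $\eta Y\eta^{-1}=\lambda Y$ and $Ye\ne0$. Since $Y$ is diagonalizable, $Y^2e$ is a non-zero vector of $V_\C$, whence $\lambda^2=1$. Also $\lambda\ne1$, because $Ye\in U_\C$. So $\eta=-1$ on $\fb e$, and a generic $Y\in\fs$ has the required property.
\end{proof}

\begin{theorem}\label{main1}
Let $M$ be a normal homogeneous space with an admissible presentation. An isometry $\gamma$ is a Clifford translation if and only if there exist a point $x$, an element $h\in Z\gamma$ fixing $x$, and $m\ge0$ pairwise orthogonal ideals $\fg_j=\so(V_j\oplus U_j)$ of $\fg$, with $\dim V_j\ge3$ odd and $U_j\ne0$, such that:

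{\rm 1)} $\gamma$ acts on $\fg_j$ as conjugation by $\rho_{e_j}$, where $e_j\in V_j$;

{\rm 2)} $h$ acts on $\fg_j$ as conjugation by an orthogonal map $\eta_j$ with fixed space $V_j$;

{\rm 3)} $\fh_xV_j\subset U_j$ for all $j$, and $\fg=\fg^\gamma+\fh_x+\sum_j\so(V_j)$.
\end{theorem}

\begin{proof}
Let $\gamma$ be a Clifford translation, and take $x$ and $h$ from Proposition~\ref{general}. Apply Proposition~\ref{ideal} to all simple ideals $\fk_1,\dots,\fk_m$ of $\fg^h$ on which $\gamma$ is non-trivial. Each resulting $\fg_j$ is a minimal $\gamma$-invariant ideal; for $\so(4)$, note that a reflection interchanges the two factors. Moreover, $\fk_j$ is the only simple ideal of $\fg_j^h$ on which $\gamma$ is non-trivial. So the ideals $\fg_j$ are distinct, and hence orthogonal. Since $\gamma$ is trivial on the orthogonal complement of $\sum_j\fk_j$ in $\fg^h$, condition 3) follows from \eqref{triple}.

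Conversely, assume 1)--3). Put $\E_j=V_j\oplus U_j$, and let $\E$, $V$, $U$, $\eta$, $e$ be the sums over $j$ of the corresponding objects. Replace $G$ by a finite cover of the form $\prod_jSpin(\E_j)\times G'$, and $Z$ by the connected subgroup of this cover with Lie algebra $\fg^\gamma$. The stabilizers $H_y$ of points of $M$ are connected, because $M$ is simply connected. We have
$$
C:=G/Z=\prod_jS(\E_j)\times C',
$$
where $S(\cdot)$ is the unit sphere and $C'$ is a homogeneous space of $G'$. Denote the base point by $o=(e_1,\dots,e_m,o')$.

By 3), the tangent space of the orbit $H_xo$ is $U\oplus T_{o'}C'$. So Lemma~\ref{polar} applies to the image of $H_x$ in $SO(\E)$, and the stabilizer of $e$ in $H_x$ has an identity component that is transitive on $C'$. This identity component fixes $V$ pointwise. With $\Sigma=\prod_jS(V_j)$ we conclude that
\begin{equation}\label{sweep}
C=H_x\cdot(\Sigma\times\{c'\})\qquad\text{for every }c'\in C'.
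\end{equation}
In particular $G=H_xKZ$, where $K=\prod_jSpin(V_j)$. Taking inverses, we get $M=ZKx$.

The displacement of $\gamma$ is $Z$-invariant, so it attains its minimum at a point $y=kx$ with $k\in K$. The element $h$ commutes with $K$ and therefore fixes $y$. Since $k$ preserves $V$ and acts trivially on $C'$, both \eqref{sweep} and Lemma~\ref{polar} hold for $H_y=kH_xk^{-1}$ as well.

By Lemma~\ref{mindisp}, there is $h_0\in Z\gamma$ that fixes $y$ and such that the displacement is minimal on all of $\Fix(h_0)$. Write $h_0=bh$ with $b\in Z$. Then $b\in H_y$, and $h_0$ acts on $\sum_j\fg_j$ as conjugation by $b\eta$. The map $b\eta$ fixes every $e_j$. By Lemma~\ref{polar}, it also fixes $aV$ pointwise for some $a\in H_y$.

Let $F_j$ be the fixed space of $b\eta$ in $\E_j$, and let $L_0=\prod_jSpin(F_j)$. This group commutes with $h_0$, and
$$
L_0\,o=\prod_jS(F_j)\times\{o'\}\supset a\bigl(\Sigma\times\{a^{-1}o'\}\bigr).
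$$
By \eqref{sweep} we obtain $G=H_yL_0Z$. Thus $M=ZL_0y\subset Z\cdot\Fix(h_0)$, and the displacement is minimal everywhere.
\end{proof}

If $m=0$, then $Z$ is transitive on $M$. If $m\ge1$, then $\fh_x$ is not transitive on the sphere of $V_1\oplus U_1$, so $Z$ is not transitive on $M$. In the second case we call $\gamma$ \emph{exotic}.

\begin{corollary}\label{powers}
If $\gamma$ is a Clifford translation, then the centralizer of $\gamma^2$ in $G$ is transitive on $M$, and all positive powers of $\gamma$ are Clifford translations.
\end{corollary}

\begin{proof}
By 1) and 3) we have $\fg=\fg^{\gamma^2}+\fh_x$. This settles the first assertion and all even powers.

Let $q$ be odd, and use the data constructed in the first part of the proof of Theorem~\ref{main1}. There $\fh_x^h$ is orthogonal to all $\fk_j$, so $\fh_x^h\subset\fg^\gamma$. By Lemma~\ref{polar} there is $Y\in\fh_x^h$ such that $\exp(Y)\eta^q$ has fixed space $V$. Then $\gamma^q$ and $\exp(Y)h^q\in Z\gamma^q$ satisfy 1)--3).
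\end{proof}

\begin{example}\label{stiefel}
Let $M=SO(n)/SO(n-2)$, $n\ge5$, be the manifold of orthonormal pairs $(u,v)$ with the normal Riemannian metric. It is an oriented real flag manifold; compare \cite{YZ}. Let $\gamma$ be the involution induced by $-\rho_e$. Take $x=(u,v)$ such that $V=\operatorname{span}(u,v,e)$ has dimension $3$, and let $h$ be induced by $1_V\oplus(-1_{V^\perp})$. Conditions 1)--3) hold with $m=1$, so $\gamma$ is exotic.

The displacement can also be computed directly. An element of $SO(n)$ that takes $x$ to $\gamma x$ reverses a non-zero vector of $\operatorname{span}(u,v)\cap e^\perp$. Its distance from the identity is therefore at least $\pi$, and the half-turn in the plane $V\cap e^\perp$ attains this bound. We point out that, by Theorem~\ref{main2}, this example conflicts with the positive statement on Stiefel manifolds in \cite{W18}. No earlier verification of the conjecture is used in our proofs.
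\end{example}

\section{Relations to factorizations of compact Lie algebras}

Suppose that every element of a group has a transitive centralizer. We now determine when the group itself has one. The tool is the following result.

\begin{prop}[A.L.~Onishchik \cite{On62,On69}]\label{onishchik}
Let a compact semisimple Lie algebra $\ff$ be the sum of two subalgebras $\fa$ and $\fb$. The equality $\ff=\fa+\fb$ persists if $\fa$ is replaced by $[\fa,\fa]$ or by its image under an inner automorphism. If $\ff$ is simple and both subalgebras are proper, then, up to order and automorphisms, we are in one of the following cases:

{\rm a)} $\ff=\su(2k)$, $k\ge2$, $\fa=\spp(k)$, and $\fb=\su(2k-1)$ or $\su(2k-1)\oplus\R$;

{\rm b)} $\ff=\so(7)$, $\fa=\fg_2$, and $\fb=\so(6)$, $\so(5)$ or $\so(5)\oplus\R$;

{\rm c)} $\ff=\so(2k)$, $k\ge4$, $\fa=\so(2k-1)$, and $\fb$ is transitive on $S^{2k-1}$. Thus $\fb$ is one of $\su(k)$, $\fu(k)$, $\spp(k/2)$, $\spp(k/2)\oplus\R$, $\spp(k/2)\oplus\spp(1)$, $\mathfrak{spin}(7)$ {\rm(}for $k=4${\rm)}, $\mathfrak{spin}(9)$ {\rm(}for $k=8${\rm)}.
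\end{prop}

In this section and the next, $\fg_2$ denotes the exceptional Lie algebra. We say that an automorphism \emph{preserves the class} of a subalgebra if it maps the subalgebra to a conjugate under an inner automorphism. A \emph{plane rotation} is an element of $SO(7)$ whose fixed space has codimension $2$.

\begin{lemma}\label{list}
Let $\ff$ be compact and simple, and let $\fa\ne\ff$ be a subalgebra. Let $\theta\ne1$ be an automorphism that preserves the class of $\fa$ and satisfies $\ff=\fa+\ff^\theta$. Then one of the following holds.

{\rm 1)} $(\ff,\fa)=(\su(2k),\spp(k))$, $k\ge2$, and $\theta$ is conjugation by a unitary map with a fixed hyperplane.

{\rm 2)} $(\ff,\fa)=(\so(2k),\so(2k-1))$, $k\ge4$, and $\theta$ is conjugation by some $t\in SO(2k)$ with $t+t^{-1}$ scalar. Here $\ff^\theta=\fu(k)$.

{\rm 3)} $(\ff,\fa)=(\so(7),\fg_2)$, and $\theta$ is conjugation by a plane rotation or by some $-\rho_e$.

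{\rm 4)} $\theta$ is an outer involution, and the triple $(\ff,[\fa,\fa],\ff^\theta)$ is either $(\su(2k),\su(2k-1),\spp(k))$ with $k\ge2$, or $(\so(2k),\su(k),\so(2k-1))$ with $k\ge5$ odd.
\end{lemma}

\begin{proof}
We go through Proposition~\ref{onishchik}.

In case a), an automorphism that is trivial on $\su(2k-1)$ is inner, because the standard representation of $\su(2k-1)$ is not self-dual. This gives 1). If $\ff^\theta=\spp(k)$, we get 4).

In case b) all automorphisms are inner, so $\ff^\theta\ne\fg_2$. An element of $SO(7)$ centralizing $\so(5)$ is as in 3).

In case c), suppose first that $\fa=\so(2k-1)$. Since $\theta$ preserves the class of $\fa$, it is induced by some $t\in O(2k)$; this is true also for $k=4$. The centralizer of $t$ is transitive on the sphere, so the symmetric operator $t+t^{-1}$ is scalar. This gives 2).

Suppose finally that $\ff^\theta=\so(2k-1)$. Then $\theta$ is induced by a reflection, so $\fa$ is normalized by an orthogonal map of determinant $-1$. The normalizers of $\spp(k/2)$, $\mathfrak{spin}(7)$ and $\mathfrak{spin}(9)$ lie in $SO(2k)$. The normalizer of $\su(k)$ is generated by $U(k)$ and complex conjugation, which has determinant $(-1)^k$. This gives 4).
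\end{proof}

\begin{prop}\label{groups}
Let $\fh\subset\fg$ be compact semisimple Lie algebras. Let $\Gamma$ be a group of automorphisms of $\fg$ that preserve the class of $\fh$, and suppose that $\fg=\fg^\gamma+\fh$ for every $\gamma\in\Gamma$. Then $\fg=\fg^\Gamma+\fh$, unless the following holds:

{\rm(B)} there is an ideal $\so(7)$ of $\fg$ to which $\fh$ projects with image $\fg_2$, and two elements of $\Gamma$ act on this ideal as plane rotations in different planes.
\end{prop}

\begin{proof}
Let $\fg_{(i)}$ be the simple ideals of $\fg$, with projections $\pi_i$, and put $\fh_{(i)}=\pi_i\fh$. For a set $J$ of indices we write $\fg_{(J)}$ and $\pi_J$ for the corresponding sums. Call $i$ \emph{active} if $\Gamma$ does not fix $\fg_{(i)}$ pointwise. For $\gamma\in\Gamma$, let $\sigma$ denote a composition of $\gamma$ with an inner automorphism such that $\sigma\fh=\fh$.

\emph{Step 1. If $\gamma\fg_{(J)}=\fg_{(J')}$ and $J\cap J'=\varnothing$, then}
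\begin{equation}\label{moved}
\pi_{J'}(1-\sigma)\fh=\fg_{(J')} .
\end{equation}
Indeed, $\fg^\gamma$ lies in the subalgebra defined by $\pi_{J'}Y=\gamma\pi_JY$. An inner automorphism of $\fg_{(J')}$ takes this subalgebra to the kernel of the surjective map $\pi_{J'}(1-\sigma):\fg\to\fg_{(J')}$. By Proposition~\ref{onishchik}, this kernel and $\fh$ together span $\fg$. This proves \eqref{moved}.

In particular, $\fh_{(i)}=\fg_{(i)}$ whenever some element of $\Gamma$ moves $\fg_{(i)}$ to another ideal. If $i$ is active and $\fh_{(i)}\ne\fg_{(i)}$, then $\Gamma$ preserves $\fg_{(i)}$ and Lemma~\ref{list} applies. So $\fh_{(i)}$ is simple for every active $i$. Hence there is exactly one simple ideal $\ff(i)$ of $\fh$ with non-zero projection to $\fg_{(i)}$.

\emph{Step 2. If $i\ne j$ are active, then $\ff(i)\ne\ff(j)$.}

Suppose that $\ff(i)=\ff(j)=\ff$. A group is not a union of two proper subgroups, so some $\gamma\in\Gamma$ fixes neither $\fg_{(i)}$ nor $\fg_{(j)}$ pointwise. Let $\gamma$ map these ideals to $\fg_{(i')}$ and $\fg_{(j')}$. Then $\ff(i')=\ff(j')=\sigma\ff$.

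If $\sigma\ff\ne\ff$, then $J=\{i,j\}$ and $J'=\{i',j'\}$ are disjoint. The algebra $\pi_{J'}\fh$ is simple, which contradicts \eqref{moved}. So $\sigma\ff=\ff$. If $i'\ne i$, then \eqref{moved} with $J=\{i\}$ gives $(1-\sigma)\ff=\ff$. This is impossible, since an automorphism of a compact simple Lie algebra has a non-zero fixed vector. Thus $i'=i$, and likewise $j'=j$.

Now $\ff$ maps onto $\fg_{(i)}/\fg_{(i)}^\gamma\oplus\fg_{(j)}/\fg_{(j)}^\gamma$. The kernels $\fa_i$ and $\fa_j$ of the two components are therefore proper subalgebras with $\ff=\fa_i+\fa_j$.

Suppose that $\fh_{(i)}\ne\fg_{(i)}$. By Lemma~\ref{list}, the algebra $\ff$ is $\spp(k)$, $\so(2k-1)$, $\fg_2$, or $\su(n)$ with $n$ odd. Of these, only $\so(7)$ has a factorization. In that case $\fg_{(i)}=\so(8)$ and $\dim\fa_i=21-12=9$, which does not occur in Proposition~\ref{onishchik}\,b). The same argument applies to $j$.

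Hence $\pi_i$ and $\pi_j$ identify $\ff$ with $\fg_{(i)}$ and $\fg_{(j)}$. Under these identifications $\gamma$ induces automorphisms $\theta_i,\theta_j\ne1$ of $\ff$, and $\ff=\ff^{\theta_i}+\ff^{\theta_j}$. Both differ from $\sigma|_\ff$ by inner automorphisms. So Lemma~\ref{list} applies to $\fa=\ff^{\theta_i}$ and $\theta=\theta_j$, and also with $i$ and $j$ interchanged.

In cases 1)--3) both automorphisms are inner, whereas $\fa$ does not have maximal rank, which is impossible. Case 4) cannot hold for both orders of $i$ and $j$. This contradiction completes Step~2.

\emph{Step 3. Reduction to one ideal.}

By Step~2, the projection of $\fh$ to the sum of the active ideals is $\bigoplus_i\fh_{(i)}$. It remains to prove that $\fg_{(i)}=\fg_{(i)}^\Gamma+\fh_{(i)}$ for each active $i$ with $\fh_{(i)}\ne\fg_{(i)}$. We follow the cases of Lemma~\ref{list}, using this elementary fact about unitary maps $a,b$:
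\begin{equation}\label{fix}
\operatorname{Im}(1-a)\cap\operatorname{Im}(1-b)=0\quad\Longrightarrow\quad\Fix(ab)=\Fix(a)\cap\Fix(b).
\end{equation}

1) If two elements had different fixed hyperplanes, their product would have a fixed space of codimension exactly $2$ in $\C^{2k}$. Since $2k\ge4$, it would have no eigenspace of codimension at most $1$, contrary to Lemma~\ref{list}. So $\Gamma$ centralizes a copy of $\su(2k-1)$.

2) The matrices $t\in SO(2k)$ that induce elements of $\Gamma$ span an associative algebra closed under transposition. By linearity, $a+a^T$ is scalar for every $a$ in this algebra. Hence the symmetric element $a^Ta$ is scalar, and we have a division algebra $\R$, $\C$ or $\mathbb H$. Its centralizer is $\so(2k)$, $\fu(k)$ or $\spp(k/2)$, and each of these is transitive on the sphere.

3) Assume that (B) fails. If no element acts as a plane rotation, then the image of $\Gamma$ is contained in some $\{1,-\rho_e\}$. Otherwise all plane rotations in the image have the same plane $\Pi$. Let $t$ be one of them, and let $-\rho_e$ be in the image. Then $-\rho_et$ has the eigenvalue $-1$ with multiplicity at least $4$, so it equals some $-\rho_{e'}$. Thus $t=\rho_e\rho_{e'}$ and $e\in\Pi$. In all cases $\Gamma$ centralizes a copy of $\so(5)$, and $\so(7)=\so(5)+\fg_2$.

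4) The image of $\Gamma$ injects into the outer automorphism group, which has order $2$. So it is generated by a single element, and there is nothing to prove.
\end{proof}

\section{On homogeneous quotients}

A group of Clifford translations acts freely, since a Clifford translation with a fixed point is the identity.

\begin{theorem}\label{main2}
Let $M$ be a compact simply connected normal homogeneous Riemannian or Finsler space, with an admissible presentation and isotropy algebra $\fh$. Let $\Gamma$ be a finite group of Clifford translations of $M$. Then $\Gamma\backslash M$ is homogeneous if and only if neither of the following holds:

{\rm(A)} $\Gamma$ contains an exotic element, that is, one with $m\ge1$ in Theorem~\ref{main1};

{\rm(B)} there is an ideal $\so(7)$ of $\fg$ to which $\fh$ projects with image $\fg_2$, and two elements of $\Gamma$ act on this ideal as plane rotations in different planes.
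\end{theorem}

\begin{proof}
Suppose that neither (A) nor (B) holds. Every $\gamma\in\Gamma$ satisfies $\fg=\fg^\gamma+\fh$. It also preserves the class of $\fh$, because $\gamma\fh_x=\fh_{\gamma x}$. Put $\fg'=[\fg,\fg]$ and $\fh'=[\fh,\fh]$. Projecting to $\fg'$ and using Proposition~\ref{onishchik}, we get $\fg'=(\fg')^\gamma+\fh'$.

Condition (B) fails for the pair $(\fg',\fh')$ as well, because $\fg_2$ is its own normalizer in $\so(7)$. So Proposition~\ref{groups} gives $\fg'=(\fg')^\Gamma+\fh'$. Since $M$ is simply connected, $\fg=\fg'+\fh$. Thus $\fg=\fg^\Gamma+\fh$, and the quotient is homogeneous by Lemma~\ref{wolf}.

Conversely, let $\Gamma\backslash M$ be homogeneous, so that $\fg=\fg^\Gamma+\fn_x$ by Lemma~\ref{normalizer}.

Suppose that (A) holds, and project this equality to $\so(V_1\oplus U_1)$. The image of $\fg^\Gamma$ annihilates $e_1$, so $\fn_x$ is transitive on the unit sphere. Since $\fh_x$ is an ideal of $\fn_x$, all orbits of $\fh_x$ on this sphere have the same dimension, namely $\dim U_1$. This contradicts Lemma~\ref{polar}.

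Suppose that (B) holds, and project to $\so(7)$. The image of $\fn_x$ is $\fg_2$. The image of $\fg^\Gamma$ preserves two different planes. If they meet in a line, it lies in $\so(4)$. Otherwise it embeds in $\so(2)\oplus\so(2)\oplus\so(3)$. In both cases its dimension is at most $6$, and $6+14<21$. This is a contradiction.
\end{proof}

\begin{corollary}\label{odd}
On every compact simply connected normal homogeneous Riemannian or Finsler space, the Homogeneity Conjecture holds for all groups $\Gamma$ of odd order.
\end{corollary}

\begin{proof}
An exotic element of finite order has even order, so (A) fails. Suppose that (B) holds. If the two planes met only in $0$, then by \eqref{fix} the product of the two rotations would have a $3$-dimensional fixed space, contrary to Lemma~\ref{list}. Hence the planes span a $3$-dimensional space. The rotations then generate a finite non-cyclic subgroup of $SO(3)$, and every such group has even order.
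\end{proof}

\begin{corollary}\label{spaces}
The Homogeneity Conjecture fails for a normal homogeneous space $M$ if and only if $M$ has an exotic Clifford translation, or $\fg$ has an ideal $\so(7)$ to which $\fh$ projects with image $\fg_2$. In particular, it holds if $\fg$ has no ideal isomorphic to $\so(n)$ with $n\ge4$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{main2}.

Let $\gamma$ be exotic. Clifford translations form a closed subset of $I(M)$. By Corollary~\ref{powers}, the closure of the group generated by $\gamma$ consists of them. The elements of this compact abelian group that act on $\so(V_1\oplus U_1)$ as $\gamma$ does form a non-empty open set. Choose one of finite order. It is exotic and generates a counterexample.

In the second case, take a finite non-cyclic subgroup of $SO(3)\subset SO(7)$. Lift it to $Spin(7)$, and let $\Gamma$ be its image in $G$. Each $\gamma\in\Gamma$ centralizes a copy of $\so(5)$ and the complementary ideal of $\so(7)$. Since $\so(7)=\so(5)+\fg_2$, its centralizer is transitive. So $\Gamma$ consists of Clifford translations and satisfies (B).
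\end{proof}

The next two examples use a theorem of T.~Ochiai and T.~Takahashi \cite{OT}. For a left-invariant Riemannian metric on a compact simple Lie group, the identity component of the isometry group is generated by left translations and isometric right translations.

\begin{example}\label{spin7}
Let $M=(Spin(7)\times G_2)/\operatorname{diag}(G_2)$ with any normal Riemannian metric. This is the group $Spin(7)$ with a left-invariant metric obtained from a bi-invariant one by shrinking $\fg_2$. The Lie algebra of $I(M)$ is $\so(7)\oplus\fg_2$. Let the binary icosahedral group $\Gamma\subset Spin(3)\subset Spin(7)$ act by left translations.

Every element of $\Gamma$ commutes with a transitive group of isometries with Lie algebra $\so(5)\oplus\fg_2$. So the quotient of $M$ by any cyclic subgroup of $\Gamma$ is homogeneous. However, the centralizer of $\Gamma$ has Lie algebra $\so(4)\oplus\fg_2$, of dimension $20<\dim M=21$. Hence $\Gamma\backslash M$ is not homogeneous. Thus the Homogeneity Conjecture for a given space cannot be reduced to cyclic groups.
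\end{example}

\begin{example}\label{g2}
Corollary~\ref{odd} does not extend to all geodesic orbit spaces. Let $B$ be a bi-invariant metric on $G_2$, and let a unit vector $Y$ generate a circle subgroup. For $t>0$ the left-invariant metric $B+tB(\cdot,Y)^2$ is naturally reductive \cite{DZ}, hence geodesic orbit. Let $\gamma\in G_2$ be an element of order $3$ with centralizer $SU(3)$, and let $c$ be its $B$-distance from the identity. The displacement of the left translation by $\gamma$ is at least $c$.

For $x\in G_2$ write $x^{-1}\gamma x=\exp X$ with $B(X,X)=c^2$. The vector $X$ lies in the Lie algebra of the centralizer of $x^{-1}\gamma x$, which is connected and semisimple. So its conjugates under this centralizer have mean zero, and one of them, $X'$, is orthogonal to $Y$. The curve $x\exp(sX')$, $0\le s\le1$, joins $x$ to $\gamma x$ and has length $c$. Hence $\gamma$ and $\gamma^{-1}$ are Clifford translations. The centralizer of $\gamma$ in the isometry group has dimension at most $8+4<14$, so the quotient is not homogeneous.
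\end{example}

\section{Conclusion}

Theorems~\ref{main1} and \ref{main2} cover normal metrics, and Example~\ref{g2} shows that other geodesic orbit metrics can behave differently. Two intermediate classes seem worth studying.

\begin{quest}
Does Corollary~\ref{odd} hold for all generalized normal homogeneous Riemannian manifolds in the sense of \cite{BN}?
\end{quest}

Such metrics also have the form $F^*=N\circ\mu$, but $N^2$ need not be strictly convex. Strict convexity is used in the second part of Lemma~\ref{geod}.

\begin{quest}
For which compact weakly symmetric spaces does the Homogeneity Conjecture hold for every invariant metric?
\end{quest}

\end{document}
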